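\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}

\begin{document}

\title[Ampleness of Frobenius-trace kernels]{Ampleness of Frobenius-trace kernels of complete intersections and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension at most three, only projective spaces and quadrics can have an ample Frobenius-trace kernel. We show that this Frobenius analogue of Mori's theorem fails in higher dimension. If $p>d_1,\dots,d_r$, every smooth complete intersection of degrees $d_1,\dots,d_r$ and of sufficiently large dimension has all its Frobenius-trace kernels ample. For the Fermat hypersurface of degree $d\ge2$ in $\PP^{N-1}$, with $N\ge4$ and $p>2d^2-d$, they are ample exactly when $N\ge 2d+1$. For a flag variety they are ample exactly when the Picard number is one, apart from an explicit list of exceptions with $p=2,3$.
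\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. For a smooth projective variety $X$ with absolute Frobenius $F$, and for $q=p^e$ with $e\ge1$, put $\sB_e=F^e_*\sO_X/\sO_X$. This is a vector bundle, and $\sB_1$ is the sheaf of locally exact $1$-forms. Its dual $\sE_e=\sB_e^\vee$ is called the $e$-th \emph{Frobenius-trace kernel}, because duality gives an exact sequence
\begin{equation}\label{1.1}
0\to\sE_e\to F^e_*\omega_X^{1-q}\to\sO_X\to0 .
\end{equation}
Since $\sB_1$ is a subbundle of $\sB_e$, the ampleness of $\sE_e$ implies that of $\sE_1$.

Carvajal-Rojas and Patakfalvi \cite{CP} raised the problem of determining the varieties with ample Frobenius-trace kernel, in search of an analogue of Mori's characterization of $\PP^n$ \cite{Mo}. They observed that the kernels are ample on projective spaces and, when $p>2$, on quadrics of dimension at least three. They also proved that in dimension at most three ampleness forces $X$ to be Fano of Picard number one. Mallory \cite{Ml} then proved that $\PP^3$ and the quadric are the only threefolds with $\sE_1$ ample, and that $\sE_1$ is not ample on complete intersections of index one or two (in dimension at least two). This leaves the question whether ampleness singles out projective spaces and quadrics in every dimension, and in particular what happens for the other Fano complete intersections and for homogeneous spaces.

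We answer the question in the negative. In Section 2 we prove that all the $\sE_e$ are ample on every smooth complete intersection of degrees less than $p$, once the dimension exceeds an explicit bound (Theorem \ref{thm2.5}). For a general hypersurface of degree $d$ in $\PP^{N-1}$ and $p>2d^2-d$, it is enough that $N\ge2d+1$, and for Fermat hypersurfaces this condition is also necessary. Thus varieties with ample kernels have moduli, and their tangent bundles need not be nef. In Section 3 we determine, for all $p$ and $e$, the flag varieties with $\sE_e$ ample (Theorem \ref{thm3.2}). They include all Grassmannians, so the answer is negative in every characteristic. For $p\ge17$ we obtain counterexamples in every dimension at least five. We do not decide the case of dimension four.

\section{The ampleness of $\sE_e$ for complete intersections}

Let $S=k[x_1,\dots,x_N]$ and $T=S/(x_1^p,\dots,x_N^p)$. The ring $T$ does not depend on the choice of linear coordinates, and it is Gorenstein with socle in degree $N(p-1)$. Let $\ff=(f_1,\dots,f_r)$ be forms of degrees $d_1,\dots,d_r\ge2$, put $d=\sum d_j$, and consider the graded ideal
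$$K(\ff)=\{\,g\in T\mid f_1g=\dots=f_rg=0\,\}.$$
We call $\ff$ \emph{good} if
\begin{equation}\label{2.1}
K(\ff)_i=0\quad\text{for } i<d(p-1),\qquad \dim K(\ff)_{d(p-1)}\le1 .
\end{equation}
This is an open condition on the coefficients of $\ff$.

\begin{lem}\label{lem2.1}
Suppose that $\ff$ is good and defines a smooth complete intersection $X\subset\PP^{N-1}$ of positive dimension. Then $\sE_e(-1)$ is nef for every $e\ge1$. In particular $\sE_e$ is ample.
\end{lem}

\begin{proof}
Let $R=S/(\ff)$, $\overline R=T/(\ff)$ and $a=(N-d)(p-1)$, so that $\omega_X^{1-p}=\sO_X(a)$. By Gorenstein duality $\overline R_i$ is dual to $K(\ff)_{N(p-1)-i}$. Hence \eqref{2.1} says that
\begin{equation}\label{2.2}
\overline R_i=0\quad\text{for } i>a,\qquad \dim\overline R_a\le1 .
\end{equation}
For an integer $b$, the sheaf $F_*\sO_X(b)$ is associated to the graded $R$-module $M^b=\bigoplus_jR_{b+pj}$, on which $s\in R$ acts as multiplication by $s^p$. Its minimal generators of degree $j$ correspond to a basis of $\overline R_{b+pj}$.

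Call a sheaf \emph{positive} if it is a quotient of a finite direct sum of copies of $\sO_X(1)$. By \eqref{2.2}, $M^{a+1}$ is generated in negative degrees, so $F_*\sO_X(a+1)$ is positive. Therefore the exact functor
$$\Phi(\sG)=F_*(\omega_X^{1-p}\otimes\sG)$$
takes positive sheaves to positive sheaves.

Let $\sM\subset\Phi(\sO_X)$ be the subsheaf generated by the elements of $M^a$ of negative degree. It is positive, so it is killed by the trace $\tau:\Phi(\sO_X)\to\sO_X$. By \eqref{2.2} the quotient $\Phi(\sO_X)/\sM$ is generated by one global section. We obtain surjections
$$\sO_X\to\Phi(\sO_X)/\sM\to\sO_X ,$$
and both must be isomorphisms. Thus $\sE_1=\sM$ is positive.

The projection formula gives $\Phi^e(\sO_X)=F^e_*\omega_X^{1-q}$. The composite of the maps $\Phi^j(\tau)$, $0\le j<e$, is a surjection $\Phi^e(\sO_X)\to\sO_X$. It agrees with the one in \eqref{1.1} up to a scalar, since
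$${\rm Hom}(F^e_*\omega_X^{1-q},\sO_X)=H^0(X,F^e_*\sO_X)$$
has dimension one. So $\sE_e$ has a filtration whose quotients are the positive vector bundles $\Phi^j(\sE_1)$, $0\le j<e$. Then $\sE_e(-1)$ is an iterated extension of globally generated bundles, and hence is nef.
\end{proof}

For $2\le\delta<p$, define
\begin{equation}\label{2.3}
m(\delta)=2\delta+1+\Big\lfloor\frac{2\delta(\delta-1)}{p-\delta}\Big\rfloor .
\end{equation}
This is the least integer $m$ with $m(p-\delta)>2\delta(p-1)$. We always have $m(\delta)\le2\delta^2+1$, and $m(\delta)=2\delta+1$ when $p>2\delta^2-\delta$.

\begin{lem}\label{lem2.2}
If $2\le\delta<p$ and $N\ge m(\delta)$, then the form $f=x_1^\delta+\dots+x_N^\delta$ is good.
\end{lem}

\begin{proof}
Fix $i_1,\dots,i_N\in\{0,\dots,\delta-1\}$, and let $a_j$ be the largest integer with $i_j+\delta a_j\le p-1$. Then
\begin{equation}\label{2.4}
2i_j+\delta a_j\ge i_j+\delta a_j\ge p-\delta .
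\end{equation}
As a graded $k[f]$-module, $T$ is the direct sum over all $(i_1,\dots,i_N)$ of the modules
$$x_1^{i_1}\cdots x_N^{i_N}\cdot A,\qquad A=k[t_1,\dots,t_N]/(t_1^{a_1+1},\dots,t_N^{a_N+1}),$$
where $t_j=x_j^\delta$ and $f=t_1+\dots+t_N$.

Let $L(a)$ be the simple ${\rm SL}_2$-module of highest weight $a$. Since $a_j<p$, we can identify $A$ with $L(a_1)\otimes\dots\otimes L(a_N)$ so that $f$ acts as the positive root vector and elements of degree $u$ in the $t_j$ have weight $2u-\sum a_j$. We use the following facts \cite[Chapter II.E]{J}. The modules $L(a)$ with $a<p$ are tilting, and a tensor product of tilting modules is tilting. An indecomposable tilting module is either $L(a)$ with $a\le p-2$, or is projective over the first Frobenius kernel, and then it is free over $k[f]/(f^p)$.

On a summand of the first kind $f$ is injective in negative weights. On a summand of the second kind the kernel of $f$ is the image of $f^{p-1}$. So an element of $A$ of degree $u<\frac12\sum a_j$ which is killed by $f$ lies in $f^{p-1}A$. By \eqref{2.4}, it follows that $K(f)$ is contained in $f^{p-1}T$ in all degrees less than $N(p-\delta)/2$. Since $N(p-\delta)/2>\delta(p-1)$, this proves \eqref{2.1}.
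\end{proof}

\begin{lem}\label{lem2.3}
Let $\phi:k^m\to k^N$ be an injective linear map. If $\ff\circ\phi$ is good, then $\ff$ is good.
\end{lem}

\begin{proof}
Choose coordinates in which $\phi$ is the inclusion of the first $m$ factors, and put $\ff_t=\ff(x_1,\dots,x_m,tx_{m+1},\dots,tx_N)$. Then
$$K(\ff_0)=K(\ff\circ\phi)\otimes k[x_{m+1},\dots,x_N]/(x_{m+1}^p,\dots,x_N^p),$$
so $\ff_0$ is good. By openness $\ff_t$ is good for some $t\ne0$, and $\ff_t$ differs from $\ff$ by a change of coordinates.
\end{proof}

To pass from general complete intersections to all smooth ones, we need their linear sections to be general. Write $V_i$ for the space of forms of degree $i$ in $y_1,\dots,y_m$, and put
\begin{equation}\label{2.5}
c=\sum_{j=1}^r\dim V_{d_j-1}=\sum_{j=1}^r\binom{m+d_j-2}{d_j-1}.
\end{equation}

\begin{lem}\label{lem2.4}
Suppose that $p>d_j$ for all $j$, that $\ff$ defines a smooth complete intersection $X$, and that $N\ge c+r-1$. Then the morphism
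$${\rm Hom}(k^m,k^N)\to\bigoplus_jV_{d_j},\qquad \phi\mapsto\ff\circ\phi$$
is dominant.
\end{lem}

\begin{proof}
For each $\phi$ consider the linear map
$$\gamma_\phi:k^N\to\bigoplus_jV_{d_j-1},\qquad v\mapsto\big((\partial_vf_j)\circ\phi\big)_j .$$
The differential of our morphism at $\phi$ sends the tangent vector $y_iv$ to $y_i\gamma_\phi(v)$. So it is enough to find one $\phi$ with $\gamma_\phi$ surjective.

Assume that there is none. For $\theta=(\theta_j)\in\bigoplus_jV_{d_j-1}^\vee$, put
$$Z_\theta=\{\,\phi\mid\theta\circ\gamma_\phi=0\,\}\subset{\rm Hom}(k^m,k^N).$$
As $[\theta]$ runs over $\PP^{c-1}$, these closed sets cover ${\rm Hom}(k^m,k^N)$. Hence some $Z_\theta$ with $\theta\neq0$ has codimension at most $c-1$. In the equations of $Z_\theta$, the contribution of $\theta_j$ is homogeneous of degree $d_j-1$ in $\phi$. Let $\delta$ be the largest $d_j$ with $\theta_j\neq0$, and obtain $\theta'$ from $\theta$ by keeping only the components with $d_j=\delta$. Then $Z_{\theta'}$ contains the cone at infinity of $Z_\theta$, so it also has codimension at most $c-1$. Therefore
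$$\Sigma=\Big\{\,[\theta']\ \Big|\ 0\ne\theta'\in\bigoplus_{d_j=\delta}V_{\delta-1}^\vee,\quad {\rm codim}\,Z_{\theta'}\le c-1\,\Big\}$$
is not empty. It is ${\rm GL}_m$-stable, and it is closed because the $Z_{\theta'}$ are cones.

By Borel's theorem, $\Sigma$ contains a point fixed by the upper triangular group. Since $\delta<p$, the ${\rm GL}_m$-module $V_{\delta-1}^\vee$ is simple, and its highest weight vector is evaluation at the first basis vector $e_1$. So the fixed point has the form $\theta'_j=\lambda_j\,{\rm ev}_{e_1}$, where we may assume $\lambda_1\ne0$. With $h=\sum\lambda_jf_j$ we have
$$Z_{\theta'}=\{\,\phi\mid dh(\phi(e_1))=0\,\}.$$
Thus the cone $C=\{dh=0\}\subset k^N$ has dimension at least $N-c+1\ge r$. It therefore contains a nonzero point at which $f_2=\dots=f_r=0$. By Euler's formula $h$ vanishes on $C$, so this point lies on $X$. The differentials $df_j$ are linearly dependent there, which contradicts the smoothness of $X$.
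\end{proof}

\begin{thm}\label{thm2.5}
Let $X\subset\PP^{N-1}$ be a smooth complete intersection of degrees $d_1,\dots,d_r$, with $2\le d_j<p$. Put $m=\sum_jm(d_j)$, and define $c$ by \eqref{2.5}. Assume one of the following:
\begin{enumerate}
\item $N\ge m$ and $X$ is general;
\item $N\ge c+r-1$.
\end{enumerate}
Then $\sE_e(-1)$ is nef, and $\sE_e$ is ample, for all $e\ge1$. In {\rm (1)} the open set of general $X$ does not depend on $e$.
\end{thm}

\begin{proof}
Take Fermat forms $h_j$ of degree $d_j$ in disjoint sets of $m(d_j)$ variables. Then $K(h_1,\dots,h_r)=\bigotimes_jK(h_j)$, so $(h_1,\dots,h_r)$ is good by Lemma \ref{lem2.2}. Thus the good tuples in $m$ variables form a nonempty open set. By Lemma \ref{lem2.3} the same holds in $N\ge m$ variables, and Lemma \ref{lem2.1} gives (1).

In case (2) we have $N\ge c\ge m$. A general $\phi:k^m\to k^N$ is injective, and $\ff\circ\phi$ is good by Lemma \ref{lem2.4}. We conclude by Lemmas \ref{lem2.3} and \ref{lem2.1}.
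\end{proof}

For a converse we restrict to subvarieties. Let $Z\subset X$ be a smooth connected closed subvariety with ideal sheaf $I$, and let $Z^{[q]}$ be the subscheme defined by the Frobenius power $I^{[q]}$. Restricting the definition of $\sB_e$ to $Z$ gives an exact sequence
\begin{equation}\label{2.6}
0\to\sO_Z\to F^e_*\sO_{Z^{[q]}}\to\sB_e|_Z\to0 .
\end{equation}
On a variety of positive dimension the dual of an ample bundle has no nonzero sections. Hence
\begin{equation}\label{2.7}
\sE_e\text{ ample and }\dim Z>0\quad\Longrightarrow\quad H^0(\sO_{Z^{[q]}})=k .
\end{equation}

\begin{cor}\label{cor2.6}
Let $X\subset\PP^{N-1}$ be the Fermat hypersurface of degree $d\ge2$, with $N\ge4$ and $p>2d^2-d$. For each $e\ge1$, the bundle $\sE_e$ is ample if and only if $N\ge2d+1$.
\end{cor}

\begin{proof}
If $N\ge2d+1$, apply Lemmas \ref{lem2.2} and \ref{lem2.1}. Suppose $N\le2d$, put $s=\lfloor N/2\rfloor\ge2$, and choose $\zeta$ with $\zeta^d=-1$. The equations $x_{2i-1}=\zeta x_{2i}$ for $i\le s$, together with $x_N=0$ if $N$ is odd, define a linear space $Z\cong\PP^{s-1}$ of codimension $b=N-s-1\ge1$ in $X$. By adjunction
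$$\det(I/I^2)=\sO_Z(d-N+s),\qquad d-N+s\ge0 .$$
If $u_1,\dots,u_b$ are local equations of $Z$, the ideal $I^{b(p-1)}\sO_{Z^{[p]}}$ is killed by $I$ and is generated by $(u_1\cdots u_b)^{p-1}$. A change of equations multiplies this generator by the $(p-1)$-st power of the determinant. So the ideal is isomorphic to $\det(I/I^2)^{p-1}$, which has a nonzero global section. This is a nonzero nilpotent function on $Z^{[p]}$. By \eqref{2.7}, $\sE_1$ is not ample, and hence no $\sE_e$ is ample.
\end{proof}

\begin{cor}\label{cor2.7}
Let $p\ge17$. All the $\sE_e$ are ample on the general cubic hypersurface of dimension $n\ge5$, and on every smooth cubic hypersurface of dimension $n\ge26$. For each $n\ge5$ there is an $n$-fold with all $\sE_e$ ample whose tangent bundle is not nef.
\end{cor}

\begin{proof}
Here $m=7$ and $c=28$, so the first statement is Theorem \ref{thm2.5}. For the second take the Fermat cubic, and use Corollary \ref{cor2.6}. The line $x_1=-x_2$, $x_3=-x_4$, $x_5=\dots=x_N=0$ has normal bundle
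$$\ker\big(\sO(1)^{N-2}\xrightarrow{(x_2^2,\,x_4^2,\,0,\dots,0)}\sO(3)\big)=\sO(-1)\oplus\sO(1)^{N-4}.\qedhere$$
\end{proof}

\begin{rmk}\label{rmk2.8}
For quadrics the bundles $F^e_*\sO_X$ were decomposed by Langer \cite{La} and Achinger \cite{A}, and this is the source of the ampleness observed in \cite{CP}. The splitting of $T$ at the start of the proof of Lemma \ref{lem2.2} is the method of Han and Monsky \cite{HM} for diagonal forms. For hypersurfaces, results like Lemma \ref{lem2.4} are due to Harris, Mazur and Pandharipande \cite{HMP} and to Starr \cite{St}; see also \cite{BDE}. Obstructions to ampleness coming from subvarieties appear in \cite{CP} and \cite{Ml}, and the second half of Corollary \ref{cor2.6} is an argument of this kind.
\end{rmk}

\section{The ampleness of $\sE_e$ for flag varieties}

By a flag variety we mean $X=G/P$, where $G$ is semisimple and $P$ is a proper reduced parabolic subgroup containing a Borel subgroup $B$. If $X$ has Picard number one, we may assume that $G$ is simple and simply connected and that $P$ is the maximal parabolic subgroup attached to a simple root $\alpha$. The roots of $P$ are then those whose coefficient of $\alpha$ is nonnegative. We number the simple roots as in Bourbaki, and call $X$ \emph{exceptional} in the following cases:
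\begin{equation}\label{3.1}
\begin{aligned}
&p=2: &&(B_n,\alpha_{n-1}),\ \ (C_n,\alpha_i)\text{ with } i\ge2,\ \ (F_4,\alpha_2),\ \ (F_4,\alpha_3);\\
&p=2,3: &&(G_2,\alpha_2).
\end{aligned}
\end{equation}
In each of them, deleting $\alpha$ from the Dynkin diagram leaves a connected component made of short roots.

Let $Q$ be the minimal parabolic subgroup generated by $B$ and the root subgroup of $-\alpha$. Then $P\cap Q=B$, and $\ell=QP/P\cong\PP^1$ is the only $B$-stable irreducible curve in $X$. The ample generator $\sO_X(1)$ of the Picard group has degree one on $\ell$. The point $s_\alpha P\in\ell$ has stabilizer $P'=s_\alpha Ps_\alpha^{-1}$. We write $\fg,\fp,\fp'$ for the Lie algebras of $G,P,P'$, and $G_{(e)},P_{(e)},\dots$ for the $e$-th Frobenius kernels. All these objects are defined over $\mathbb F_p$, so we may use the $k$-linear Frobenius in place of the absolute one.

We need the morphism
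\begin{equation}\label{3.2}
\mu:G_{(e)}\times\ell\to\ell^{[q]},\qquad (g,x)\mapsto gx .
\end{equation}
It is finite and faithfully flat. Indeed, $G\times\ell\to X$ is smooth and maps $\{1\}\times\ell$ isomorphically onto $\ell$. So on complete local rings $\mu$ has the form $k[[t,u]]/(u^q)\to k[[t,u,v]]/(u^q,v^q)$, where $u$ and $v$ are tuples of variables.

\begin{lem}\label{lem3.1}
Let $X$ be a flag variety of Picard number one. Then $\sE_e$ is ample if and only if $H^0(\sO_{\ell^{[q]}})=k$.
\end{lem}

\begin{proof}
The condition is necessary by \eqref{2.7}. If it holds, then \eqref{2.6} and $H^1(\sO_\ell)=0$ give $H^0(\sB_e|_\ell)=0$. Thus every summand of $\sE_e|_\ell$ has degree at least one, and $\sE_e(-1)|_\ell$ is nef.

Since $F^e(gx)=F^e(g)F^e(x)$, the group $G$ acts on $\PP(\sE_e)$, covering its action on $X$ through $F^e$. Apply Borel's fixed point theorem to the Chow variety, as in \cite{Hi}. Every curve in $\PP(\sE_e)$ is then numerically equivalent to an effective sum of $B$-stable irreducible curves. As $F^e(B)=B$, each of these maps onto $\ell$ or onto the $B$-fixed point of $\ell$. The tautological line bundle of $\sE_e(-1)$ has nonnegative degree on them. So $\sE_e(-1)$ is nef and $\sE_e$ is ample.
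\end{proof}

\begin{thm}\label{thm3.2}
Let $X$ be a flag variety and $e\ge1$. Then $\sE_e$ is ample if and only if $X$ has Picard number one and is not exceptional.
\end{thm}

\begin{proof}
If the Picard number is at least two, there is a smooth morphism $X\to X'$ onto a flag variety with $0<\dim X'<\dim X$. Let $Z$ be a fibre. A local parameter of $X'$ pulls back to a nonconstant function on $Z^{[q]}$, so $\sE_e$ is not ample by \eqref{2.7} (compare \cite{CP}).

Suppose that the Picard number is one. By Lemma \ref{lem3.1}, the theorem follows from the next two lemmas.
\end{proof}

\begin{lem}\label{lem3.3}
If $X$ has Picard number one and is not exceptional, then $H^0(\sO_{\ell^{[q]}})=k$.
\end{lem}

\begin{proof}
We first show that $\fp$ and $\fp'$ generate the Lie algebra $\fg$. The subalgebra they generate is the sum of the Lie algebra of the maximal torus and of the root spaces for some set $\Psi$ of roots. The set $\Psi$ contains all positive roots and the negatives of all simple roots.

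For a Chevalley basis we have $[e_\beta,e_\gamma]=\pm(j+1)e_{\beta+\gamma}$ when $\beta+\gamma$ is a root, where $j$ is the largest integer such that $\gamma-j\beta$ is a root. Here $j+1\le\nu$, where $\nu\in\{1,2,3\}$ is the ratio of the squared root lengths. Moreover $j=0$ when $\beta$ is long. If $p>\nu$, induction on the height shows that $\Psi$ contains all roots.

If $p\le\nu$, the remaining cases are $(B_n,\alpha_i)$ with $i\ne n-1$, $(C_n,\alpha_1)$, $(F_4,\alpha_1)$, $(F_4,\alpha_4)$ and $(G_2,\alpha_1)$. The long roots form a root system, with the following simple roots:
$$
\begin{array}{ll}
B_n: & \alpha_1,\dots,\alpha_{n-1},\ \alpha_{n-1}+2\alpha_n;\\
C_n: & 2\alpha_i+\dots+2\alpha_{n-1}+\alpha_n\ \ (1\le i<n),\ \ \alpha_n;\\
F_4: & \alpha_1,\ \alpha_2,\ \alpha_2+2\alpha_3,\ \alpha_2+2\alpha_3+2\alpha_4;\\
G_2: & \alpha_2,\ 3\alpha_1+\alpha_2 .
\end{array}
$$
In each remaining case exactly one root $\gamma$ of this list involves $\alpha$, and either $\gamma=\alpha$ or $s_\alpha\gamma$ does not involve $\alpha$. So $-\gamma$ is a root of $\fp'$, while the negatives of the other roots of the list are roots of $\fp$. Taking brackets, we see that $\Psi$ contains all long roots.

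If $\beta$ is long and $\gamma\neq\pm\beta$ is any root, then $s_\beta\gamma$ is $\gamma$ or $\gamma\pm\beta$. Hence $\Psi$ is stable under the group $W'$ generated by the reflections in long roots. The long roots span the ambient vector space, so the sum of any $W'$-orbit of roots is zero. Every such orbit therefore contains a positive root, and $\Psi$ contains all roots.

Next, a closed subgroup scheme $H\subset G_{(e)}$ which contains $P_{(e)}$ and $P'_{(e)}$ is equal to $G_{(e)}$. Indeed, its Lie algebra is $\fg$, so $H\supset G_{(1)}$. The Frobenius identifies $G_{(e)}/G_{(1)}$ with $G_{(e-1)}$, and $H/G_{(1)}$ with a subgroup scheme containing $P_{(e-1)}$ and $P'_{(e-1)}$. The claim follows by induction on $e$.

Now let $\varphi$ be a function on $\ell^{[q]}$. Since $H^0(\sO_\ell)=k$, there is a function $\psi$ on $G_{(e)}$ with $\varphi(gx)=\psi(g)$ on $G_{(e)}\times\ell$. Taking $x=P$ and $x=s_\alpha P$, we see that $\psi$ is invariant under right translation by $P_{(e)}$ and by $P'_{(e)}$. So its stabilizer is $G_{(e)}$, and $\psi$ is constant. As \eqref{3.2} is faithfully flat, $\varphi$ is constant.
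\end{proof}

\begin{lem}\label{lem3.4}
If $X$ is exceptional, then $H^0(\sO_{\ell^{[p]}})\ne k$. Hence $\sE_e$ is not ample for any $e\ge1$.
\end{lem}

\begin{proof}
We construct a proper $Q$-stable Lie subalgebra $\fh\subset\fg$ containing $\fp$.

Suppose first that $p=\nu$. Then $\fg$ has a $G$-stable ideal $\mathfrak s$ whose nonzero weights are exactly the short roots \cite[\S7.1]{CGP}. Delete $\alpha$ from the Dynkin diagram, and choose a simple root $\beta$ in a component made of short roots. Let $\mathfrak r$ be the maximal parabolic subalgebra attached to $\beta$, and put $\fh=\mathfrak s+\mathfrak r$. This subalgebra is $Q$-stable because $\beta\ne\alpha$. It contains $\fp$, since every root of $\fp$ outside $\mathfrak r$ is short. It is proper, since the lowest root is long and is not a root of $\mathfrak r$.

The only other case is $(G_2,\alpha_2)$ with $p=2$. Grade $\fg$ by the coefficient of $\alpha_1$, and put $\fh=\bigoplus_{i\ge-1}\fg_i$. This subspace is proper and contains $\fp$. It is $Q$-stable, because $Q$ is the parabolic subgroup defined by the grading. It is a subalgebra, because $\fg_{-1}$ is spanned by $e_{-\alpha_1}$ and $e_{-\alpha_1-\alpha_2}$, whose bracket is $\pm2e_{-2\alpha_1-\alpha_2}=0$.

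In both cases $\fh$ is spanned by the Lie algebra of the torus and by root vectors, so it is a restricted subalgebra. It also contains the Lie algebra of $Q$. Let $H\subsetneq G_{(1)}$ be the corresponding subgroup scheme. It contains $P_{(1)}$ and $Q_{(1)}$, and it is normalized by $Q$. Choose a nonconstant function $\psi$ on $G_{(1)}/H$, and view it as a function on $G_{(1)}\times\ell$.

We show that $\psi$ descends along \eqref{3.2}. Let $A$ be a $k$-algebra, and suppose $gx=g'x'$ with $g,g'\in G_{(1)}(A)$ and $x,x'\in\ell(A)$. It is enough to prove that $g^{-1}g'\in H(A)$, and for this we may replace $A$ by a faithfully flat extension. So we can write $x=bP$ and $x'=b'P$ with $b,b'\in Q(A)$. Then $u=b^{-1}g^{-1}g'b'$ lies in $P(A)$, and
$$F(u)=F(b^{-1}b')\in P(A)\cap Q(A)=B(A).$$
After a further extension, $F(u)=F(v)$ for some $v\in B(A)$. Therefore
$$b^{-1}g^{-1}g'b=(uv^{-1})\,(v\,b'^{-1}b)\in P_{(1)}(A)\cdot Q_{(1)}(A)\subset H(A).$$
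Since $b$ normalizes $H$, we get $g^{-1}g'\in H(A)$. Thus $\psi$ descends to a nonconstant function on $\ell^{[p]}$. By \eqref{2.7}, $\sE_1$ is not ample, and so no $\sE_e$ is ample.
\end{proof}

\begin{rmk}\label{rmk3.5}
For $p\ge5$, and for all $p$ when $G$ is simply laced, Theorem \ref{thm3.2} says that $\sE_e$ is ample exactly when the Picard number is one. This is a purely inseparable counterpart of the theorems of Lazarsfeld \cite{Lz} and Manivel \cite{Mv} on the bundles attached to branched coverings of complex projective spaces and Grassmannians. The case $(B_2,\alpha_1)$ of \eqref{3.1} is the quadric threefold in characteristic two, where the failure of ampleness was known \cite{CP}. The subalgebra used above for $G_2$ in characteristic two occurs in Maccan's classification of parabolic subgroup schemes \cite{Mc}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{A} P. Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra 40 (2012).

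\bibitem{BDE} A. Bik, J. Draisma and R. Eggermont, \emph{Polynomials and tensors of bounded strength}, Commun. Contemp. Math. 21 (2019).

\bibitem{CP} J. Carvajal-Rojas and Zs. Patakfalvi, \emph{Varieties with ample Frobenius-trace kernel}, arXiv:2110.15035.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem{HM} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993).

\bibitem{HMP} J. Harris, B. Mazur and R. Pandharipande, \emph{Hypersurfaces of low degree}, Duke Math. J. 95 (1998).

\bibitem{Hi} A. Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984).

\bibitem{J} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{La} A. Langer, \emph{D-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008).

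\bibitem{Lz} R. Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. 249 (1980).

\bibitem{Mc} M. Maccan, \emph{Projective homogeneous varieties of Picard rank one in small characteristic}, preprint, 2023.

\bibitem{Ml} D. Mallory, \emph{Antiampleness and ampleness of the Frobenius cokernel}, preprint, 2025.

\bibitem{Mv} L. Manivel, \emph{Vanishing theorems for ample vector bundles}, Invent. Math. 127 (1997).

\bibitem{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem{St} J. Starr, \emph{Fano varieties and linear sections of hypersurfaces}, preprint, 2006.

\end{thebibliography}

\end{document}
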